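\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\im{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Factors of the partial sums of Ramanujan's series for $1/\pi$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm {\small \noindent{\bf Abstract.}
By combining a congruence for Wronskians with formal expansions on elliptic curves with complex multiplication, we find large factors of the partial sums of all 44 rational hypergeometric Ramanujan series. This establishes the integrality statements in twenty-five conjectures of Z.-W.~Sun. For instance, if $n\geq 2$, then
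$$
\frac{1}{2n(2n+1)\binom{2n}{n}}\sum_{k=0}^{n-1}(545140134k+13591409)\frac{(6k)!}{(3k)!\,k!^3}(-640320^3)^{n-1-k}
$$
is an integer unless $2n+1$ is a power of $3$, in which case its denominator is $3$. The same sum is also divisible by every prime between $n$ and $6n$ that does not divide $640320$. We prove a corresponding result at every CM point.}

\vskip 0.2cm
\noindent{\it Keywords:} Ramanujan series; divisibility; central binomial coefficient; $q$-Lucas theorem; complex multiplication

\vskip 0.2cm
\noindent{\it AMS Subject Classifications} (2020): 11B65, 11G15, 05A10, 33C20.

\section{Introduction}

Ramanujan \cite{Ram} recorded seventeen series for $1/\pi$, among them
\begin{align}
\sum_{k=0}^\infty\frac{26390k+1103}{396^{4k}}\binom{2k}{k}^2\binom{4k}{2k}=\frac{9801}{2\sqrt2\,\pi}. \label{eq:ram}
\end{align}
His series, and the later ones of the Chudnovskys \cite{Chu}, have the form $\sum_k(Ak+B)a_kM^{-k}$. Here $a_k$ depends on a \emph{level} $\ell$, to which we also attach two constants $c$ and $C$:
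$$
\begin{array}{c|cccc}
\ell&1&2&3&4\\ \hline
a_k&\binom{2k}{k}\binom{3k}{k}\binom{6k}{3k}&\binom{2k}{k}^2\binom{4k}{2k}&\binom{2k}{k}^2\binom{3k}{k}&\binom{2k}{k}^3\\[2pt]
c&6&4&3&2\\
C&432&64&27&16
\end{array}
$$
Complex multiplication produces 44 such series with rational parameters, eight of them divergent; see Cohen and Guillera \cite{CG}. They are listed in Table~1. For each of them, put
$$
S_n:=\sum_{k=0}^{n-1}(Ak+B)\,a_k\,M^{n-1-k}.
$$

\begin{table}[ht]
\centering\footnotesize
$\begin{array}{cccc|cccc}
\ell&D&M&Ak+B&\ell&D&M&Ak+B\\ \hline
1&7&-15^3&63k+8& 2&232&396^4&26390k+1103\\
1&11&-32^3&154k+15& 2&12&-144&5k+1\\
1&19&-96^3&342k+25& 2&7&81&35k+8\\
1&27&-3\cdot160^3&506k+31& 3&27&-192&5k+1\\
1&43&-960^3&5418k+263& 3&51&-12^3&51k+7\\
1&67&-5280^3&261702k+10177& 3&75&-8640&9k+1\\
1&163&-640320^3&545140134k+13591409& 3&123&-48^3&615k+53\\
1&8&20^3&28k+3& 3&147&-326592&165k+13\\
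1&12&2\cdot30^3&11k+1& 3&267&-300^3&14151k+827\\
1&16&66^3&63k+5& 3&24&6^3&6k+1\\
1&28&255^3&133k+8& 3&48&1458&15k+2\\
2&20&-2^{10}&20k+3& 3&60&15^3&33k+4\\
2&28&-63^2&65k+8& 3&8&8&10k+3\\
2&36&-3\cdot2^{12}&28k+3& 3&11&64&11k+3\\
2&52&-288^2&260k+23& 3&15&-27&15k+4\\
2&100&-5\cdot1152^2&644k+41& 4&32&-64&4k+1\\
2&148&-14112^2&21460k+1123& 4&64&-512&6k+1\\
2&16&648&7k+1& 4&48&256&6k+1\\
2&24&48^2&8k+1& 4&112&4096&42k+5\\
2&40&12^4&10k+1& 4&16&-8&3k+1\\
2&72&28^4&40k+3& 4&7&1&21k+8\\
2&88&1584^2&280k+19& 4&12&16&3k+1
\end{array}$
\caption{The rational Ramanujan series. The number $D$ is defined in \eqref{eq:cm}.}
\end{table}

Sun \cite[Conjectures A3--A26 and A28]{SunO} predicted, series by series, that $S_n$ has a factor such as $2n\binom{2n}{n}$ or $2n(2n+1)\binom{2n}{n}$. For \eqref{eq:ram}, his Conjecture A21 says that $S_n/\big(2n(2n+1)\binom{2n}{n}\big)$ is an integer for $n\geq2$, except that it has denominator $3$ when $2n+1$ is a power of $3$.

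Sun \cite{SunP} obtained the factor $2n\binom{2n}{n}$ for $M=-64$ and $M=-2^{10}$. A few more series have been treated with the Wilf--Zeilberger method; see Mao and Zhang \cite{MZ} and the references in \cite{BSun}. Ni and Pan \cite{NP} gave a general criterion, which requires a $q$-congruence for the series in question. We know of no earlier proof for \eqref{eq:ram} or for the Chudnovsky series. In a different direction, the supercongruences of Zudilin \cite{Zud} and of Chisholm, Deines, Long, Nebe and Swisher \cite{CDLNS} concern $S_p$ for a prime $p$. Divisibility by $n$ alone is related to the magnetic modular forms of Pa\c{s}ol and Zudilin \cite{PZ}.

In this paper we treat all 44 series at once (Theorem~\ref{thm:sun}), and show that the natural divisor is in general much larger than the conjectured one (Theorem~\ref{thm:good}). To describe it, let $\langle n\rangle_d$ be the least nonnegative residue of $n$ modulo $d$. Call $d>1$ \emph{admissible for $n$} if
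$$
\langle n\rangle_d=0\quad\text{or}\quad\langle n\rangle_d\geq d/c,
$$
and let $e_p(n)$ be the number of admissible powers of the prime $p$. Write
$$
F(t)=\sum_{k\geq0}a_kt^k,\qquad F_n(t)=\sum_{k<n}a_kt^k.
$$
Congruences between power series are meant coefficientwise, and $a_k=0$ for $k<0$.

\begin{thm}\label{thm:wr}
For all $n\geq1$, $m\geq0$ and all primes $p$,
\begin{align}
\sum_{k=0}^{n-1}(2k-m)\,a_ka_{m-k}\equiv0\pmod{p^{e_p(n)}}. \label{eq:wr}
\end{align}
Equivalently, $(F_n/F)'\equiv0\pmod{p^{e_p(n)}}$.
\end{thm}

Next we recall where the series come from. For $0<u<1/C$, set
$$
G(u)={}_2F_1\Big(\frac1c,1-\frac1c;1;Cu\Big),\quad
\tau(u)=\frac{i}{\sqrt\ell}\,\frac{G(1/C-u)}{G(u)},\quad
\delta=u(1-Cu)\frac{d}{du},
$$
and continue $G$ and $\tau$ analytically in $\C\setminus\{0,1/C\}$. Classically (see \cite{BBG}), $e^{2\pi i\tau}\sim u$ as $u\to0$, and
\begin{align}
F\big(u(1-Cu)\big)=G(u)^2,\qquad \delta\tau=\frac{1}{2\pi i\,G^2}. \label{eq:clausen}
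\end{align}
Suppose that, on some branch, $\tau_0=\tau(u_0)$ satisfies
\begin{align}
\ell m_2\tau_0^2+m_1\tau_0+m_0=0,\qquad m_j\in\Z,\qquad D:=4\ell m_0m_2-m_1^2>0. \label{eq:cm}
\end{align}
Put $t_0=u_0(1-Cu_0)$ and $A_0=\sqrt D\,(1-2Cu_0)$, and define $B_0$ by
\begin{align}
\sqrt D\,\delta(G^2)+B_0\,G^2=\frac{\sqrt D}{2\pi\im\tau_0}\qquad\text{at }u=u_0. \label{eq:B0}
\end{align}
On the principal branch with $|4Ct_0|<1$, the left side of \eqref{eq:B0} is $\sum_k(A_0k+B_0)a_kt_0^k$. The numbers $t_0,A_0,B_0$ are algebraic. By \cite[Sections 2 and 3]{CG}, each row of Table~1 arises in this way, with $t_0=1/M$ and $B/A=B_0/A_0$.

\begin{thm}\label{thm:cm}
Let $\cO$ be a valuation ring of $\overline\Q$ above $p$ in which $t_0$ is a unit. Then, for all $n\geq1$,
$$
\sum_{k=0}^{n-1}(A_0k+B_0)\,a_k\,t_0^k\in p^{e_p(n)}\cO.
$$
\end{thm}

\begin{thm}\label{thm:good}
For every series in Table~$1$, every $n\geq1$ and every prime $p\nmid M$, the number $S_n$ is divisible by $p^{e_p(n)}$. In particular, it is divisible by all primes $p\nmid M$ with $n\leq p\leq cn$.
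\end{thm}

For even $M$, let $K=1$ if $\ell=3$ and $K=2$ otherwise. For odd $M$, let $K$ be twice this value.

\begin{thm}\label{thm:sun}
For every series in Table~$1$ and every $n\geq2$, the number $S_n$ is divisible by $Kn\binom{2n}{n}$. If $\ell\leq3$ and $M\neq15^3,-300^3$, then
$$
\frac{S_n}{Kn(2n+1)\binom{2n}{n}}
$$
is an integer, except when $3\mid M$, $3\nmid B$ and $2n+1$ is a power of $3$. In that case its denominator is $3$.
\end{thm}

As an illustration, $M=-15^3$ gives $S_2=-18480=-240\cdot7\cdot11$, and $M=-192$ gives $S_4=-5026560=-2520\cdot\frac{5984}{3}$.

\begin{rmk}
Theorem~\ref{thm:sun} and Corollaries~\ref{cor:A26} and~\ref{cor:A23} contain the integrality statements of all the conjectures of Sun cited above, with their exceptional cases. Those conjectures also include supercongruences, series evaluations and a few sign assertions, which we do not discuss.
\end{rmk}

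Sections 2--5 are devoted to the four theorems, in the order stated. Section 6 derives some further divisibilities, and Section 7 lists questions that remain.

\section{Proof of Theorem \ref{thm:wr}}

We argue with cyclotomic polynomials, as Calkin \cite{Cal} and Ni and Pan \cite{NP} do. The difference is that we apply the argument to the sum \eqref{eq:wr} rather than to $S_n$, so no $q$-analogue of a series for $1/\pi$ is needed. For $n=p^r$ the theorem is a case of Dwork's congruences \cite{Dw}.

Let $a_k(q)$ be obtained from $a_k$ by replacing each binomial coefficient with the $q$-binomial coefficient. Then
$$
a_k(q)=\prod_{d\geq2}\Phi_d(q)^{\mu(k/d)},\qquad v_p(a_k)=\sum_{j\geq1}\mu(k/p^j),
$$
where $\Phi_d$ is the $d$th cyclotomic polynomial and $\mu$ has period $1$. On $[0,1)$, for $\ell=1,2,3,4$ respectively, $\mu(x)$ equals
$$
\lfloor6x\rfloor-\lfloor3x\rfloor,\qquad\lfloor4x\rfloor,\qquad\lfloor3x\rfloor+\lfloor2x\rfloor,\qquad3\lfloor2x\rfloor.
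$$
Hence
\begin{align}
\mu=0\ \text{on}\ [0,\tfrac1c),\qquad\mu=1\ \text{on}\ [\tfrac1c,\tfrac12),\qquad\mu\geq2\ \text{on}\ [\tfrac12,1). \label{eq:mu}
\end{align}
Let $\zeta$ be a primitive $d$th root of unity. The $q$-Lucas theorem \cite{Ol} states that
$$
{i_1d+i_0\brack j_1d+j_0}_{q=\zeta}=\binom{i_1}{j_1}{i_0\brack j_0}_{q=\zeta}\qquad(0\leq i_0,j_0<d).
$$
It gives
\begin{align}
a_{k_1d+k_0}(\zeta)=a_{k_1}\,a_{k_0}(\zeta)\qquad\text{for }0\leq k_0<d/c. \label{eq:lucas}
\end{align}
Theorem~\ref{thm:wr} is the case of the next lemma in which $\cD$ contains all admissible powers of $p$.

\begin{lem}\label{lem:wr}
Let $\cD$ be a set of powers of $p$ that are admissible for $n$. For each power $d>1$ of $p$, put
$$
\epsilon_d(k)=\begin{cases}\mu(k/d)-1,&\text{if $d\in\cD$ and $\mu(k/d)>0$},\\ \mu(k/d),&\text{otherwise}.\end{cases}
$$
Let $\epsilon=\min_{j\geq n}\sum_d\epsilon_d(j)$. Then $(F_n/F)'\equiv0\pmod{p^{|\cD|+\epsilon}}$.
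\end{lem}

\begin{proof}
Define $\tilde a_k(q)=a_k(q)\prod_d\big(p/\Phi_d(q)\big)^{\epsilon_d(k)}\in\Z[q]$, where $d$ runs over the powers of $p$. Since $\Phi_d(1)=p$, we have $\tilde a_k(1)=a_k$. So the sum in \eqref{eq:wr} is the value at $q=1$ of
$$
W(q)=\sum_{i+j=m,\ i<n}\frac{q^i-q^j}{q-1}\,\tilde a_i(q)\,\tilde a_j(q).
$$
The terms with $j<n$ cancel in pairs, so $W(q)\in p^\epsilon\Z[q]$.

Let $d\in\cD$, let $\zeta$ be a primitive $d$th root of unity, and write $k=k_1d+k_0$ with $0\leq k_0<d$. If $k_0\geq d/c$, then $\tilde a_k(q)$ retains a factor $\Phi_d(q)$, and $\tilde a_k(\zeta)=0$. If $k_0<d/c$, then $\epsilon_d(k)=0$. Moreover $\epsilon_{d'}(k)=\epsilon_{d'}(k_0)$ for powers $d'<d$, and $\Phi_{d'}(\zeta)=p$ for powers $d'>d$. Thus \eqref{eq:lucas} yields $\tilde a_k(\zeta)=a_{k_1}\tilde a_{k_0}(\zeta)$.

Consequently only the pairs with $i_0,j_0<d/c$ contribute to $W(\zeta)$. As $d$ is admissible, for such pairs the condition $i<n$ means $i_1<\lceil n/d\rceil$. Exchanging $i_0$ and $j_0$ is therefore an involution on these pairs. It preserves $\tilde a_i(\zeta)\tilde a_j(\zeta)$ and changes the sign of $\zeta^i-\zeta^j$, so $W(\zeta)=0$.

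It follows that $W(q)/p^\epsilon$ is divisible in $\Z[q]$ by the monic polynomial $\prod_{d\in\cD}\Phi_d(q)$. Now put $q=1$, and note that $W(1)$ is the coefficient of $t^{m-1}$ in $FF_n'-F_nF'$.
\end{proof}

\section{Proof of Theorem \ref{thm:cm}}

We shall write $F_n$ in terms of the expansion coefficients of a differential on an elliptic curve, and then use the complex multiplication of that curve. Katz \cite{Katz} observed that such coefficients solve the Picard--Fuchs equation approximately. They are applied to Ramanujan series truncated at a prime in \cite{CDLNS}. Since we need integrality at all primes, including $2$ and $3$, we give direct proofs.

Let $E_u$ be the curve $H=0$, where $H$ is given below together with two constants.
$$
\begin{array}{c|l|cc}
\ell&\quad H&\kappa&\nu\\ \hline
1&y^2+xy-x^3+u&72&12\\
2&y^2+xy-x^3-ux&16&2\\
3&y^2+xy+uy-x^3&9&1\\
4&y^2+xy+uy-x^3-ux^2&8&1
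\end{array}
$$
Its discriminant is $u^\ell(1-Cu)$. Let $z=-x/y$ and $\omega=dx/H_y=w\,dz$. By \cite[Chapter IV]{Sil}, the series $z^2x$, $-z^3y$ and $w$ lie in $1+z\Z[u][[z]]$. For a differential $\xi$, let $[\xi]_m$ be the coefficient of $z^{m-1}dz$ in $\xi$, and put
$$
\alpha_m=[\omega]_m,\qquad\beta_m=[x\omega]_m\qquad(m\geq1).
$$
These lie in $\Z[u]$. The coefficient $\alpha_m$ is homogeneous of weight $m-1$ in the Weierstrass coefficients, and $u$ occurs only in those of weight at least $2$. Also $w=1/(1-z)$ when $u=0$. Hence
\begin{align}
\deg\alpha_m\leq(m-1)/2,\qquad\alpha_m(0)=1. \label{eq:deg}
\end{align}

\begin{lem}\label{lem:gm}
Let $\delta$ act with $z$ held fixed. There are rational functions $g_1,g_2$ on $E_u$, with expansions in $\Z[u]((z))$, such that
$$
\delta\omega=(\ell x+\kappa u)\,\omega+dg_1,\qquad\delta(x\omega)=-(\kappa ux+\nu u)\,\omega+dg_2.
$$
\end{lem}

\begin{proof}
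Let $V=u(1-Cu)\partial_u+X\partial_x+Y\partial_y$, with $X$, $Y$ and $h$ as follows.
{\footnotesize
$$
\begin{array}{c|l|l|l}
\ell&\quad X&\quad Y&\quad h\\ \hline
1&2x^2-y-144ux-12u&3xy-x^2+(1-216u)y-36ux+6u&6x+1-432u\\
2&4x^2-2y-32ux&6xy-2x^2+(2-48u)y-8ux-u&12x+2-96u\\
3&6x^2-3y-18ux-u&9xy-3x^2+(3-27u)y&18x+3-54u\\
4&8x^2-4y-8ux-u&12xy-4x^2+(4-16u)y-2ux&24x+4-32u
\end{array}
$$}%
Put $R=\ell x+\kappa u$. Multiplying out, we find
\begin{align}
VH=hH,\qquad X_x+Y_y-h=R,\qquad X+xR=-\ell H_x-\kappa ux-\nu u. \label{eq:V}
\end{align}
So $V$ is a derivation of the function field of $E_u$. Let $\partial=H_y\partial_x-H_x\partial_y=w^{-1}d/dz$ be the derivation dual to $\omega$. Differentiating the first identity of \eqref{eq:V} with respect to $y$ and using the second, we get $\partial(Vx)-V(\partial x)=R\,\partial x$ on $E_u$. Hence $\partial V-V\partial=R\,\partial$.

In the coordinates $u,z$ we have $V=\delta+\rho\,\partial$, where
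$$
\rho=w\,Vz=w\,(xY-yX)/y^2\in\Z[u]((z)).
$$
The commutator relation becomes $\delta w=Rw-d\rho/dz$, which is the first claim. Since $\delta x=X-\rho\,\partial x$, it also gives
$$
\delta(xw)=(X+xR)\,w-\frac{d}{dz}(\rho x).
$$
The second claim now follows from \eqref{eq:V} and $dy=-H_x\omega$.
\end{proof}

The coefficient of $z^{m-1}$ in the derivative of an integral series is a multiple of $m$. Therefore
\begin{align}
\delta\alpha_m\equiv\ell\beta_m+\kappa u\alpha_m,\qquad\delta\beta_m\equiv-\kappa u\beta_m-\nu u\alpha_m\pmod m. \label{eq:gm}
\end{align}
Put $b=\kappa-\ell\nu$. Then $b=C(c-1)/c^2$ and $\kappa(C-\kappa)=Cb$. Eliminating $\beta_m$, we obtain $\delta^2\alpha_m\equiv bu(1-Cu)\alpha_m$. As $u(1-Cu)$ is not a zero divisor modulo $m$, the polynomial $\alpha_m$ satisfies modulo $m$ the equation
\begin{align}
\big(u(1-Cu)f'\big)'=bf. \label{eq:ode}
\end{align}
This is the hypergeometric equation whose solutions are spanned by $G$ and $\tau G$. Integrating Lemma~\ref{lem:gm} over closed cycles shows in the same way that the periods of $\omega$ satisfy \eqref{eq:ode} exactly.

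\begin{lem}\label{lem:per}
On every branch, the period lattice of $\omega$ is $2\pi iG(u)\,(\Z+\ell\tau(u)\Z)$ for $E_u$, and $2\pi\sqrt\ell\,G(u)\,(\Z+\tau(u)\Z)$ for $E_{1/C-u}$.
\end{lem}

\begin{proof}
As $u\to0$, the curve $E_u$ tends to $y^2+xy=x^3$ and $1/j(E_u)=u^\ell(1+O(u))$. By the $q$-expansions of $j$, $E_4$ and $E_6$, its lattice is $\Omega(\Z+\tau'\Z)$ with $\Omega=2\pi i+O(u)$ and $e^{2\pi i\tau'}=u^\ell(1+O(u))$. Both $\Omega$ and $\tau'\Omega$ solve \eqref{eq:ode}. Hence $\Omega=2\pi iG$ and $\tau'-\ell\tau\in\Z$.

For $0<u<1/C$ we have $G(1/C-u)=-i\sqrt\ell\,\tau(u)G(u)$ and $\tau(1/C-u)=-1/(\ell\tau(u))$, which gives the second lattice. Both statements persist under analytic continuation.
\end{proof}

For two points of $E_u$, let $\sigma(P_1,P_2)=(y_1-y_2)/(x_1-x_2)$ be the slope of the chord. Write $\omega=dv$, so that $x=\wp(v)+\text{const}$. The addition formula for the Weierstrass zeta function says that $\sigma$ differs by a constant from $\zeta(v_1+v_2)-\zeta(v_1)-\zeta(v_2)$. Thus
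\begin{align}
\frac{\partial\sigma}{\partial v_1}=x(P_1)-x(P_1+P_2),\qquad\frac{\partial\sigma}{\partial v_2}=x(P_2)-x(P_1+P_2). \label{eq:slope}
\end{align}
Subtracting, we get
\begin{align}
(x_1-x_2)\,w(z_1)w(z_2)=\frac{\partial}{\partial z_1}\big(w(z_2)\sigma\big)-\frac{\partial}{\partial z_2}\big(w(z_1)\sigma\big). \label{eq:exact}
\end{align}
The series $x_1-x_2=-z_2^{-2}+\cdots$ is a unit of $\Z[u]((z_1))((z_2))$, so $\sigma$ lies in that ring.

\begin{lem}\label{lem:const}
For every $m\geq1$ we have $(\alpha_m/G)'\equiv0\pmod m$.
\end{lem}

\begin{proof}
Let $r\geq1$ and $m'=r!^2m$. The coefficient of $z_1^{m-1}z_2^{m'-1}$ in \eqref{eq:exact} gives $\beta_m\alpha_{m'}\equiv\alpha_m\beta_{m'}\pmod m$. By \eqref{eq:gm},
$$
\alpha_{m'}\,\delta\alpha_m\equiv\alpha_m\,\delta\alpha_{m'}\pmod m.
$$
For the coefficients $f_k$ of a solution, \eqref{eq:ode} reads $(k+1)^2f_{k+1}=(Ck(k+1)+b)f_k$. The polynomial $\alpha_{m'}$ satisfies this recurrence modulo $m'$ and has constant term $1$. So its coefficients agree with those of $G$ modulo $m$ up to degree $r$. Letting $r\to\infty$ gives $G\,\delta\alpha_m\equiv\alpha_m\,\delta G\pmod m$, and we may cancel $u(1-Cu)$.
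\end{proof}

\begin{lem}\label{lem:gen}
If $f\in\Z[u]$ and $(f/G^2)'\equiv0\pmod{p^e}$, then there are $f_0,\ldots,f_e\in\Z[u]$ such that
$$
f(u)=\sum_{j=0}^ep^{e-j}\,\alpha_{p^j}(u)^2\,f_j(u^{p^j}).
$$
\end{lem}

\begin{proof}
We use induction on $e$. The case $e=0$ holds because $\alpha_1=1$. Let $e\geq1$ and $d=p^e$. By Lemma~\ref{lem:const}, $(f/\alpha_d^2)'\equiv0\pmod d$. Hence $f\equiv\alpha_d^2\,f_e(u^d)\pmod p$ for some power series $f_e$.

By \eqref{eq:deg}, $\alpha_d^2$ has degree less than $d$ and constant term $1$. So the $k$th coefficient of $f_e$ is congruent to the $(kd)$th coefficient of $f$, and we may take $f_e\in\Z[u]$. The polynomial $\big(f-\alpha_d^2f_e(u^d)\big)/p$ then satisfies the hypothesis with $e-1$ in place of $e$.
\end{proof}

\begin{lem}\label{lem:eig}
Let $u$ and $1-Cu$ be units of $\cO$, and let $\varphi\in\C\setminus\mathbb{R}$ map the period lattice of $E_u$ into itself. Suppose that the periods of $\xi=(x+s)\,\omega$, where $s\in\C$, are a fixed multiple of the complex conjugates of the corresponding periods of $\omega$. Then
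$$
(\varphi-\bar\varphi)\,\alpha_m\,[\xi]_m\in m\cO\qquad(m\geq1).
$$
\end{lem}

\begin{proof}
Replacing $\varphi$ by $\varphi+1$ if necessary, we may assume that $\varphi$ is a unit of $\cO$. The curve has good reduction, so the endomorphism $\varphi$ extends to the integral model \cite[Chapter IV]{Sil2}. It therefore acts on $z$ by a series $\varphi z+\cdots\in\cO[[z]]$. This series is $z$ times a unit. Hence substituting it for $z$ preserves $\cO((z))$, and no point $Q\neq O$ of $\ker\varphi$ lies in the formal group. Such points thus have coordinates in $\cO$, and $\sigma(\cdot,Q)\in\cO((z))$.

Comparison of poles gives $\varphi^2\wp(\varphi v)=\sum_{Q\in\ker\varphi}\wp(v+Q)+\text{const}$, as in V\'elu's formulas \cite{Vel}. The kernel has $\varphi\bar\varphi$ elements, so \eqref{eq:slope} yields
$$
\varphi^*\xi-\bar\varphi\,\xi=\gamma\omega+dg,\qquad g=-\varphi^{-1}\sum_{Q\in\ker\varphi,\ Q\neq O}\sigma(\cdot,Q)\in\cO((z)),
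$$
with a constant $\gamma$. By the assumption on $\xi$, the left side has no periods. Hence $\gamma=0$ and
\begin{align}
[\varphi^*\xi]_m-\bar\varphi\,[\xi]_m\in m\cO. \label{eq:one}
\end{align}

Next regard \eqref{eq:exact} as an identity of $2$-forms, and pull it back by $\varphi$ in the variable $z_1$. The right side remains the differential of a form with coefficients in $\cO((z_1))((z_2))$. Since $\varphi^*\omega=\varphi\omega$, the coefficient of $z_1^{m-1}z_2^{m-1}$ gives
\begin{align}
\alpha_m\big([\varphi^*\xi]_m-\varphi\,[\xi]_m\big)=[\varphi^*(x\omega)]_m\,\alpha_m-\varphi\,\alpha_m\beta_m\in m\cO. \label{eq:two}
\end{align}
Multiply \eqref{eq:one} by $\alpha_m$ and subtract \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cm}]
The roots of $u(1-Cu)=t_0$ are $u_0$ and $1/C-u_0$. Their reciprocals are the roots of $T^2-T/t_0+C/t_0$, so they lie in $\cO$ and their sum is a unit. Hence one root, say $u_*$, is a unit of $\cO$, and so is $1-Cu_*=t_0/u_*$. Take the upper sign below if $u_*=u_0$, and the lower sign otherwise. For $f\in\Z[u]$, put
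$$
\cL(f)=\pm\sqrt D\,(\delta f)(u_*)+B_0f(u_*).
$$
If $f(u)=F_n(u(1-Cu))$, then $\cL(f)$ is the sum in the theorem.

On $E_{u_*}$ consider
$$
\xi=\pm2\sqrt D\,(\ell x+\kappa u_*)\,\omega+B_0\,\omega.
$$
By Lemma~\ref{lem:per}, the periods of $\omega$ are $\gamma\,G\cdot(r+r'\tau)$ at $u=u_0$, with a constant $\gamma$ and integers $r,r'$. The reflection $u\mapsto1/C-u$ changes $\delta$ into $-\delta$. So, by Lemma~\ref{lem:gm}, the corresponding periods of $\xi$ are obtained by applying $2\sqrt D\,\delta+B_0$ at $u_0$. From \eqref{eq:B0} and \eqref{eq:clausen} we have, at $u_0$,
$$
(2\sqrt D\,\delta+B_0)\,G=\frac{\sqrt D}{2\pi G\im\tau_0}=:\lambda,\qquad2\sqrt D\,G\,\delta\tau=-2i\lambda\im\tau_0.
$$
The periods of $\xi$ are therefore $\gamma\lambda\,(r+r'\bar\tau_0)$.

By \eqref{eq:cm}, the number $\varphi=\ell m_2\tau_0$ preserves both lattices of Lemma~\ref{lem:per}, and $(\varphi-\bar\varphi)^2=-D$. Lemma~\ref{lem:eig}, applied to $\pm\xi/(2\ell\sqrt D)$, gives $\alpha_m[\xi]_m\in m\cO$. By \eqref{eq:gm}, $[\xi]_m$ is congruent to $\pm2\sqrt D\,\delta\alpha_m+B_0\alpha_m$ modulo $m\cO$. Hence
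\begin{align}
\cL(\alpha_m^2)\in m\cO\qquad(m\geq1). \label{eq:key}
\end{align}

Finally let $e=e_p(n)$ and $f(u)=F_n(u(1-Cu))$. By Theorem~\ref{thm:wr} and \eqref{eq:clausen}, Lemma~\ref{lem:gen} applies to $f$. The polynomial $\delta\big(f_j(u^{p^j})\big)$ is divisible by $p^j$. So \eqref{eq:key} and the product rule give $\cL\big(\alpha_{p^j}^2f_j(u^{p^j})\big)\in p^j\cO$ for each $j$. Summing over $j$, we obtain $\cL(f)\in p^e\cO$.
\end{proof}

\section{Proof of Theorem \ref{thm:good}}

The number $S_n/M^{n-1}$ is $A/A_0$ times the sum in Theorem~\ref{thm:cm}, and
$$
\Big(\frac{A}{A_0}\Big)^2=\frac{A^2M}{D(M-4C)}.
$$
We compute this fraction from Table~1. If $\ell=4$, its denominator is a power of $2$. If $\ell\leq3$, its denominator has no prime factor greater than $3$, apart from $5$ when $M=-5\cdot1152^2$ or $M=-8640$, and $7$ when $M=-326592$. In these three cases the extra prime divides $M$. So the fraction is $p$-integral whenever $p>c$ and $p\nmid M$, and for such $p$ the result follows from Theorem~\ref{thm:cm}.

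The remaining primes are covered by Theorem~\ref{thm:wr} and the following lemma.

\begin{lem}\label{lem:small}
Let $p\leq c$ and $p\nmid M$. If $(F_n/F)'\equiv0\pmod{p^e}$, then $p^e\mid S_n$.
\end{lem}

\begin{proof}
Let $k\geq1$, and let $d$ be the least power of $p$ exceeding $k$. Then $k/d\geq1/p\geq1/c$, so $p\mid a_k$ by \eqref{eq:mu}. Hence $F_m(1/M)$ is a $p$-adic unit for all $m\geq1$.

Take $m=p^r$ with $r\geq e$, so that $e_p(m)\geq r$. Theorem~\ref{thm:wr} and the hypothesis give the polynomial congruence $F_mF_n'\equiv F_nF_m'\pmod{p^e}$. Evaluating it at $1/M$, we get
$$
F_m(1/M)\,\frac{S_n}{M^{n-1}}\equiv F_n(1/M)\,\frac{S_m}{M^{m-1}}\pmod{p^e}.
$$
By Theorem~\ref{thm:cm}, $v_p(S_m)\geq r+v_p(A/A_0)$. So the right side vanishes modulo $p^e$ when $r$ is large.
\end{proof}

\section{Proof of Theorem \ref{thm:sun}}

Put $T_n=n(2n+1)\binom{2n}{n}=\frac{(2n+1)!}{n!\,(n-1)!}$, and let $s(k)$ be the sum of the binary digits of $k$. We use three consequences of Legendre's formula.
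\begin{itemize}
\item[(a)] $v_p\big(n\binom{2n}{n}\big)$ counts the powers $d>1$ of $p$ with $\langle n\rangle_d=0$ or $\langle n\rangle_d\geq d/2$.
\item[(b)] For odd $p$, $v_p(T_n)$ counts the powers $d>1$ of $p$ with $\langle n\rangle_d=0$ or $\langle n\rangle_d\geq(d-1)/2$. Equivalently, $\langle n-1\rangle_d\geq(d-3)/2$.
\item[(c)] $v_2(T_n)=v_2\big(n\binom{2n}{n}\big)=s(n-1)+1$. Also $v_2(a_k)=3s(k)$ if $\ell\neq3$, and $v_2(a_k)\geq2s(k)$ if $\ell=3$.
\end{itemize}
We consider one prime at a time.

\medskip
\noindent{\it Case 1: $p$ is odd and $p\nmid M$.} The powers in (a) are admissible. When $\ell\leq3$, so are those in (b), since $(d-1)/2\geq d/3$. Theorem~\ref{thm:good} gives what is required.

\medskip
\noindent{\it Case 2: $p=2$ and $M$ is odd.} Apply Lemma~\ref{lem:wr} with the set $\cD$ from (a). Given $j\geq n$, let $d$ be the least power of $2$ exceeding $j$. Then $j/d\geq1/2$, so $\epsilon_d(j)\geq1$, and $\epsilon_d(j)\geq2$ if $\ell=4$. If $\ell\leq2$, then also $\epsilon_{2d}(j)\geq1$, because $2d\notin\cD$ and $j/(2d)\geq1/4$. Thus $\epsilon\geq v_2(K)$, and Lemma~\ref{lem:small} gives $v_2(S_n)\geq v_2(KT_n)$.

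\medskip
\noindent{\it Case 3: $p=2$ and $M$ is even.} Let $k+j=n-1$. If $k\geq1$, then (c) gives
$$
v_2(a_kM^j)\geq s(k)+1+v_2(K)+s(j)\geq s(n-1)+1+v_2(K).
$$
Table~1 shows that $4K\mid BM$. So for $k=0$ we have
$$
v_2(BM^{n-1})\geq v_2(K)+n\geq s(n-1)+1+v_2(K).
$$
Every term of $S_n$ therefore has the required valuation.

\medskip
\noindent{\it Case 4: $p$ is odd and $p\mid M$.} Here $\ell\leq3$. Let $k+j=n-1$. Call a power $d$ of $p$ \emph{deficient} for $k$ if it is counted in (b) but $\mu(k/d)=0$. Then $v_p(T_n)-v_p(a_k)$ is at most the number of deficient powers. A deficient $d$ satisfies
\begin{align}
\frac{d-3}{2}\leq\langle k\rangle_d+j,\qquad\langle k\rangle_d<\frac dc\leq\frac d3, \label{eq:def}
\end{align}
and hence $d<6j+9$.

Suppose that $j\geq1$. Then $p^{j+1}\geq6j+9$ unless $(p,j)=(3,1)$. In that case $3$ and $9$ are not both deficient, since \eqref{eq:def} would force both $3\mid k$ and $k\equiv2\pmod9$. So there are at most $j$ deficient powers, and $v_p(a_kM^j)\geq v_p(T_n)$.

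It remains to consider the last term $(Ak+B)a_k$, where $k=n-1$. By \eqref{eq:def}, the only possible deficient power is $d=p$. It occurs only if $\langle k\rangle_p=(p-3)/2$, that is, $p\mid2n+1$, and only if
$$
p=3,\qquad\text{or}\quad p=5\ \text{and}\ \ell\in\{2,3\},\qquad\text{or}\quad p=7\ \text{and}\ \ell=3.
$$
In all cases $v_p(a_k)\geq v_p(T_n/(2n+1))$. This finishes the proof of the first assertion.

For the second assertion we may assume that $p$ is deficient for $k$. If $p=5$, then $M=-5\cdot1152^2$ or $M=-8640$, and $Ak+B\equiv A+B\equiv0\pmod5$. If $p=7$, then $M=-326592$, and $Ak+B\equiv2A+B=343\equiv0\pmod7$. In both cases the missing factor is supplied by $Ak+B$.

Now let $p=3$, so that $3\mid k$ and $k\geq3$. If $3\mid B$, then $3\mid Ak+B$ and we are done. Otherwise let $d=3^r$ be the least power of $3$ exceeding $k$, so that $k\geq d/3$. There are three possibilities, since $(d-1)/2$ is not a multiple of $3$.
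\begin{itemize}
\item If $k>d/2$, then $\mu(k/d)\geq2$, which makes up for the deficient power.
\item If $k<(d-3)/2$, then $\mu(k/d)=1$ and $d$ is not counted in (b), which again makes up for it.
\item If $k=(d-3)/2$, then $2n+1=3^r$ and $v_3(T_n)=r$. By \eqref{eq:mu}, $\mu(k/3^i)$ is $1$ for $2\leq i\leq r$ and $0$ for all other $i$. The last term thus has valuation exactly $r-1$, while the others have valuation at least $r$. Hence $v_3(S_n)=v_3(T_n)-1$. \qed
\end{itemize}

\section{Consequences of Theorems \ref{thm:good} and \ref{thm:sun}}

Let $i,j\geq1$ with $i+j\leq c$. If $\langle in\rangle_d+\langle jn\rangle_d\geq d$, then $\langle n\rangle_d\geq d/c$. So Kummer's theorem and Theorem~\ref{thm:good} give many more binomial factors.

\begin{cor}
For every series in Table~$1$ and all $i,j\geq1$ with $i+j\leq c$, the number $S_n$ is divisible by $n\binom{(i+j)n}{in}$ in $\Z[1/M]$.
\end{cor}

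Two of Sun's conjectures go slightly beyond Theorem~\ref{thm:sun} at a single prime. The first is \cite[Conjecture A26]{SunO}.

\begin{cor}\label{cor:A26}
For $n\geq2$, the number
$$
\frac{1}{10n(2n+1)\binom{2n}{n}}\sum_{k=0}^{n-1}(154k+15)\frac{(6k)!}{(3k)!\,k!^3}(-2^{15})^{n-1-k}
$$
is an integer unless $2n+1$ is a power of $5$, in which case its denominator is $5$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:sun}, only the prime $5$ matters. Suppose first that $2n+1$ is not a power of $5$. Apply Lemma~\ref{lem:wr} with the set $\cD$ from (b). Given $j\geq n$, let $d$ be the least power of $5$ exceeding $j$, so that $\mu(j/d)\geq1$. If $d\in\cD$, then $j\geq n>d/2$ and $\mu(j/d)\geq2$. In either case $\epsilon_d(j)\geq1$. Lemma~\ref{lem:small} now gives $v_5(S_n)>v_5(T_n)$.

If $2n+1=5^r$, then $v_5(T_n)=v_5(a_n)=r$ and $v_5(T_{n+1})\geq r$. By the case just treated, $5^{r+1}$ divides $S_{n+1}=MS_n+(154n+15)a_n$. Since $154n+15\equiv3\pmod5$, we get $v_5(S_n)=r$.
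\end{proof}

The second is \cite[Conjecture A23]{SunO}. There $\binom{4k}{2k}$ is a misprint for $\binom{3k}{k}$, and the exceptional powers of $2$ must be taken to exceed $1$.

\begin{cor}\label{cor:A23}
For $n\geq2$, the number
$$
\frac{1}{2n\binom{2n}{n}}\sum_{k=0}^{n-1}(14151k+827)\binom{2k}{k}^2\binom{3k}{k}(-300^3)^{n-1-k}
$$
is an integer unless $n=2^r+1$ with $r\geq1$, in which case its denominator is $2$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:sun} and (c), we need only decide whether $v_2(S_n)\geq s(n-1)+2$. As $64\mid M$, all terms with $k<n-1$ have at least this valuation. So does the last term if $s(n-1)\geq2$. If $k=n-1=2^r$, then $v_2(a_k)=2=s(n-1)+1$, and $14151k+827$ is odd exactly when $r\geq1$.
\end{proof}

\section{Concluding remarks and open problems}

The condition $p\nmid M$ cannot be dropped from Theorem~\ref{thm:good}. For the Chudnovsky series, $S_1=13591409$ is prime to $30$, although $e_2(1)$, $e_3(1)$ and $e_5(1)$ are all positive.

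\begin{prob}
For the series in Table~$1$ and $p\mid M$, determine how far $v_p(S_n)$ can fall below $e_p(n)$.
\end{prob}

Theorem~\ref{thm:wr} uses only the $q$-Lucas property of $a_k$, and Section 3 uses an integral family of elliptic curves. Both ingredients may have counterparts at higher levels.

\begin{prob}
Extend Theorems~{\rm\ref{thm:good}} and~{\rm\ref{thm:sun}} to Ramanujan--Sato series, such as those with $a_k=\binom{2k}{k}\sum_j\binom{k}{j}^3$.
\end{prob}

Some of the series for $1/\pi^2$ have partial sums divisible by $n^2\binom{2n}{n}^2$; see \cite{BSun}. Our method does not reach these, since it has no substitute for the endomorphism in Lemma~\ref{lem:eig}.

\begin{prob}
Find an analogue of Theorem~{\rm\ref{thm:good}} that covers all the series for $1/\pi^2$ listed in {\rm\cite{CG}}.
\end{prob}

\end{document}
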